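# Intermittency is the only obstruction to expansion for maps with unbounded derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous maps of the interval and of the circle which have no critical points and whose derivative becomes infinite, like a power, at finitely many points. We assume no expansion, Markov property, symmetry or condition on the singular orbits. Circle homeomorphisms apart, we prove that the non-repelling cycles have bounded periods, and that the derivative grows exponentially with the time spent away from them. Every such map is thus either hyperbolic or intermittent. We deduce that there are finitely many ergodic absolutely continuous invariant measures, and that almost every map is hyperbolic. We also show that, for symmetric geometric Lorenz flows, expansion outside the basins of the sinks follows from the absence of neutral periodic orbits.

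## 1. Introduction

The standard intermittent map is that of Pomeau and Manneville, which expands everywhere except at a neutral fixed point. The standard maps with unbounded derivative are Lorenz's cusp map and the quotients of the geometric Lorenz flows [ABS, GW]. Grossmann and Horner [GH] and Pikovsky [Pi] combined the two features. For their maps, Cristadoro, Haydn, Marie and Vaienti [CHMV] proved polynomial decay of correlations, limit theorems and exponential return time statistics.

In this theory expansion is a hypothesis. The maps of [CHMV] have two full branches, with $|DT|>1$ inside each. The works [DHL, ALV] on maps with critical and singular points assume expansion away from those points, and Dobbs's theory of cusp maps [D] starts from a measure with positive Lyapunov exponent. This leaves open what else a map with unbounded derivative can do. It might have sinks of arbitrarily high period, wandering intervals or Feigenbaum attractors. It might also mix slowly for a reason other than a neutral cycle.

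For smooth maps such questions are answered by Mañé's theorem [M] away from the critical points, and by the theory of Martens, de Melo and van Strien [MMS] near them. The result closest to ours is due to Homburg [H]. He considers multimodal maps with $\log|DT|$ Lipschitz, so that the turning points are corners. He proves hyperbolicity when all cycles are hyperbolic and the map is not infinitely renormalizable. These proofs rest on bounded distortion or on Koebe's principle. Neither is available near a point of infinite derivative, where the nonlinearity is not integrable and the Schwarzian derivative has the wrong sign.

In this paper $X$ is a compact interval or the circle, and $T:X\to X$ is continuous and **is not a homeomorphism of the circle**. We assume that $T$ is $C^1$ with $DT\ne0$ outside a finite set $\mathcal C$, and that for some exponents $\kappa_c\in(0,1)$

$$
\log|DT(x)|+\sum_{c\in\mathcal C}(1-\kappa_c)\log|x-c|\quad\text{has bounded variation.}\tag{1}
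$$

So $|Tx-Tc|\sim b_\pm|x-c|^{\kappa_c}$ on the two sides of $c$, with arbitrary $b_\pm>0$. We call $c$ a *cusp* if $DT$ changes sign there. We put $|DT|=\infty$ on $\mathcal C$, which makes $\log|DT|:X\to(-\infty,\infty]$ continuous and bounded below.

The *multiplier* of a point $p$ of least period $n$ is $|DT^n(p)|$. The point is attracting, neutral or repelling according as its multiplier is $<1$, $=1$ or $>1$. Let $N$ be the set of non-repelling periodic points.

**Theorem 1.** *Every map $T$ as above has the following properties.*

*(a) For each $L$, the cycles with multiplier at most $L$ have bounded periods. In particular $N$ is compact.*

*(b) Every non-atomic ergodic invariant probability $\mu$ satisfies $\int\log|DT|\,d\mu>0$.*

*(c) For each neighbourhood $U$ of $N$ there are $C>0$ and $\lambda>1$ such that*

$$
|DT^n(x)|\ \ge\ C\lambda^{\#\{0\le k<n\,:\ T^kx\notin U\}}\qquad\text{whenever }T^nx\notin U .
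$$

*In particular, if all cycles are repelling, some iterate of $T$ is uniformly expanding.*

Part (c) says that the structure postulated in [CHMV], an expanding first return map away from the neutral cycles, is always present up to iteration. This needs the infinite derivative at the turning points: the theorem is false for corners (Remark 1).

Our method is to measure distortion on finite sets rather than on intervals. We compare the product of the gaps of a finite set with that of its image (Section 2). This is then applied to cycles and to random samples of an invariant measure (Sections 3 and 4). Section 5 gives the statistical consequences, including the finiteness part of Palis's conjecture [Pa] for this class. Section 6 treats symmetric Lorenz maps and flows. There we obtain a singular counterpart of the hyperbolicity theorems of Pujals and Sambarino [PS] and Arroyo and Rodriguez Hertz [AR].

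## 2. Distortion

*Notations.* We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Constants may depend on the map and on objects fixed during a proof. An *arc* is a subinterval of $X$, and $m$ is Lebesgue measure.

Let $e=[x,y]$ be an arc whose length is the distance $|x-y|$ and whose ends are not in $\mathcal C$. Let $e^*$ be a shortest arc joining $Tx$ to $Ty$. We put

$$
q(e)=\tfrac12\log|DT(x)DT(y)|-\log\frac{|e^*|}{|e|},\qquad 
\rho(e)=\frac{|e|}{\operatorname{dist}(\{x,y\},\mathcal C)},
$$

with $\rho=0$ if $\mathcal C$ is empty. The quantity $q$ is a classical cross-ratio distortion. Defined in the same way for a diffeomorphism $f$, it is additive under composition, and $|q_f(e)|$ is at most the oscillation of $\log|Df|$ on $e$.

**Lemma 2.** *There are $c_0>0$ and a finite measure $v$ on $X$ such that*

$$
q(e)\ge c_0\log(1+\rho(e)^2)-v(\operatorname{int}e).
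$$

*Proof.* Fix a small $\delta>0$. If $|e|\ge\delta$, then $|e^*|/|e|$ is bounded, and (1) gives $q(e)\ge c_0\log(1+\rho^2)-C$.

Now let $|e|<\delta$. Suppose that $e$ contains $c\in\mathcal C$, with its ends at distances $s\le t$ from $c$. Then $|e^*|/|e|\lesssim t^{\kappa_c-1}$, so

$$
q(e)\ge\tfrac{1-\kappa_c}{2}\log(t/s)-C,\qquad \rho(e)=1+t/s .
$$

In these two cases $C$ is absorbed by including in $v$ a multiple of $m$ and atoms on $\mathcal C$.

Suppose that $e$ misses $\mathcal C$ but comes within $\delta$ of $c$, and write $\kappa=\kappa_c$. On $e$, the map $T$ is $|x-c|^\kappa$ followed by a diffeomorphism whose log-derivative has bounded variation, by (1). We include that variation in $v$. With $u=\frac12\log(1+\rho)$, the power map contributes

$$
\log\frac{\kappa\sinh u}{\sinh\kappa u}\approx\log(1+\rho^2).\tag{2}
$$

Indeed the left side is positive, of order $u^2$ near $0$ and of order $u$ at infinity.

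In the remaining case $\rho(e)\lesssim|e|$, and $|q(e)|$ is bounded by the variation of $\log|DT|$ on $e$. ∎

The *edges* of a finite set $P\subset X$ are the arcs between consecutive points of $P$. On the circle we omit one longest such arc. The edges therefore form a chain, whose ends we call $p_-$ and $p_+$. Let $\Pi(P)$ be the product of the lengths of the edges, an empty product being $1$.

The next lemma is a version for trees of a combinatorial theorem of Martens and Tresser [MT, Theorem 2.1]. They used it to exclude infinite renormalization for piecewise affine maps.

**Lemma 3.** *Consider a tree with vertex set $Z\subset X$, and regard each of its links $\ell$ as a shortest arc between two vertices. There is a bijection $\sigma$ from the links to the edges of $Z$ with $|\sigma(\ell)|\le|\ell|$. Moreover $\sigma(\ell)\subset\ell$, unless $\ell$ contains the omitted arc.*

*Proof.* If $X$ is the circle, cut it inside the omitted arc. Let $\bar\ell$ be the interval between the vertices of $\ell$. Any $k$ links form a forest, and two vertices connected in this forest are also connected by the edges lying in the $k$ intervals $\bar\ell$. So these intervals contain at least $k$ edges.

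Hall's marriage theorem gives a bijection with $\sigma(\ell)\subset\bar\ell$. If $\bar\ell\neq\ell$, then $\ell$ contains the omitted arc, which is at least as long as every edge. ∎

Call a finite set $P\subset X\setminus\mathcal C$ *admissible* if $T$ is injective on it. We define its distortion by

$$
\mathcal D(P)=\sum_{p\in P}\log|DT(p)|+\log\Pi(P)-\log\Pi(TP).
$$

As $e$ runs over the edges of $P$, the arcs $e^*$ are the links of a tree on $TP$. Write $\sigma(e)$ for the edge of $TP$ matched to $e^*$. Each point other than $p_\pm$ belongs to two edges, so for nonempty $P$

$$
\mathcal D(P)=\tfrac12\log|DT(p_-)DT(p_+)|+\sum_e q(e)+\Gamma(P),\qquad
\Gamma(P)=\sum_e\log\frac{|e^*|}{|\sigma(e)|}.\tag{3}
$$

All the terms of $\Gamma$ are non-negative. By Lemma 2,

$$
\mathcal D(P)\ge-C\quad\text{for every admissible }P.\tag{4}
$$

For the same reason, an upper bound on $\mathcal D(P)$ gives upper bounds on $\sum_e q(e)^+$ and on

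$$
\Gamma(P),\qquad \max_e q(e),\qquad \sum_e\log(1+\rho(e)^2),\qquad |DT(p_\pm)|.\tag{5}
$$

Say that an arc $W$ is *doubly covered* if the edges with $e^*\subset W$ satisfy $\sum|e^*|\ge\frac32|W|$. Unless $W$ contains the omitted arc of $TP$, the corresponding arcs $\sigma(e)$ lie in $W$ and have disjoint interiors. One of them then has $|e^*|\ge\frac32|\sigma(e)|$. Hence $k$ doubly covered arcs with disjoint interiors force

$$
\Gamma(P)\ge(k-1)\log\tfrac32.\tag{6}
$$

**Proposition 4 (Bounded distortion forces injectivity).** *Let admissible sets $P_n$ converge in the Hausdorff metric to a compact set $K$ with $TK\subset K$. If the quantities (5) stay bounded, then $T$ is injective on a neighbourhood of $K$.*

*Proof. Step 1: $K$ contains no cusp.* Suppose that $c\in K$ is a cusp, of exponent $\kappa$. The ends $p_\pm$ stay away from $c$, so for large $n$ the edges of $P_n$ cover a fixed neighbourhood of $c$. All edges satisfy $\rho(e)\le R$ for some $R$. In particular the edge containing $c$ has length at most $R\operatorname{dist}(P_n,c)$, which tends to $0$.

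Both sides of $c$ are mapped to the same side of $Tc$. On that side, let $W_j$ consist of the points at distance between $2^{-j-1}$ and $2^{-j}$ from $Tc$. For $j\ge j_0$ this arc has preimages $W_j^-$ and $W_j^+$, one on each side of $c$, whose points are at distance $\approx2^{-j/\kappa}$ from $c$.

An edge not containing $c$ has $|e|\le\rho(e)\operatorname{dist}(e,c)$, so it meets a bounded number of the $W_j^\pm$. If it meets $W_j^\pm$ and $\rho(e)\le\eta$, with $\eta$ small, then

$$
|e^*|\lesssim\eta\,2^{-j/\kappa}\,2^{-j(\kappa-1)/\kappa}\approx\eta|W_j| .
$$

We can therefore fix $\eta$ so that $W_j$ is doubly covered whenever all the edges meeting $W_j^\pm$ miss $c$ and have $\rho\le\eta$.

By (5), the number of edges with $\rho>\eta$ is bounded. So, given $j_1$, for large $n$ the arcs $W_{j_0},\dots,W_{j_1}$ are doubly covered, apart from a number of exceptions bounded independently of $j_1$. By (6), $\Gamma(P_n)$ is unbounded, a contradiction.

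*Step 2: $T$ is injective on each component of $K$.* If $K$ were the whole circle, Step 1 would make $T$ a covering with at least two sheets. Every fixed arc would be doubly covered for large $n$, contradicting (6). So the components of $K$ are arcs or points. Each is mapped into a component, and the map is locally injective by Step 1. It is therefore injective.

*Step 3: $T$ is injective on $K$.* Suppose that $Tx=Ty$, with $x$ and $y$ in different components of $K$. Take $x_n,y_n\in P_n$ tending to $x$ and $y$. The chain from $x_n$ to $y_n$ has to cross the complement of $K$, so it contains an edge $e_n$ of length bounded below. Thus $q(e_n)\ge-\log|e_n^*|-C$.

Replace the link $e_n^*$ by a link from $Tx_n$ to $Ty_n$. The result is again a tree on $TP_n$, so Lemma 3 gives $\Gamma(P_n)\ge\log(|e_n^*|/|Tx_n-Ty_n|)$. Adding the two inequalities,

$$
\Gamma(P_n)+q(e_n)\ge-\log|Tx_n-Ty_n|-C\to\infty,
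$$

a contradiction.

Finally, $T$ is injective on the compact set $K$ and near each of its points. Hence it is injective on a neighbourhood of $K$. ∎

## 3. Lyapunov exponents

We first study the situation produced by Proposition 4. Let $K$ be compact with $TK\subset K$, and let $T$ be injective on a neighbourhood $V$ of $K$. We may take $V$ to be a finite union of disjoint closed arcs $V_i$, each meeting $K$. A *gap* is a component of $X\setminus K$ with both ends in $K$. The next lemma uses the familiar arguments for interval exchanges.

**Lemma 5.** *(i) The cycles contained in $V$ have bounded periods.*

*(ii) Suppose that $K$ is the closure of the orbit of a recurrent non-periodic point. Then $K$ is a minimal Cantor set. Moreover there is a gap $G_0$ whose images $G_k=T^kG_0$ are distinct gaps contained in $V$.*

*Proof.* (i) Let $p$ have period $n$ and orbit in $V$. Let $Z$ be the largest arc containing $p$ with $T^kZ\subset V$ for $0\le k\le2n$. Then $g=T^{2n}$ is increasing on $Z$. Let $z$ be the right end of $Z$, and let $[p',p'']$ be the convex hull of the fixed points of $g$ in $Z$.

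By maximality, some $T^kz$ with $k\le2n$ is an end of one of the $V_i$. Either $z=p''$, or $g$ moves all of $(p'',z]$ towards $p''$, or it moves all of it away. So the forward orbit of that end, or its unique backward orbit within $V$, converges to the orbit of $p''$. There are thus finitely many possibilities for the period $n'$ of $p''$.

The map $T^{2n'}$ is increasing on $[p',p'']$ and fixes $p''$, and a power of it preserves this arc. So it preserves the arc itself, and it fixes the periodic point $p$. Hence $n\le2n'$.

(ii) The set $K$ is perfect and $TK=K$. A nondegenerate component of $K$ would be visited twice by the dense orbit, and so be mapped monotonically into itself by an iterate. The orbit would then converge to a cycle. So $K$ is a Cantor set.

Let $J_i$ be the convex hull of $K\cap V_i$ in $V_i$. Call the finitely many gaps outside $\bigcup J_i$ *exceptional*. Injectivity gives $T(K\cap J_i)=K\cap TJ_i$, so every other gap is mapped onto a gap.

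Let $J\subset J_i$ be an arc with ends in $K$, such that $J\cap K$ is open in $K$. Delete from $J$ each gap which, before returning to $J$, reaches an exceptional gap or a gap adjacent to $J$. By injectivity only finitely many gaps are deleted. Each remaining arc is iterated inside $\bigcup J_i$ until it meets $J$ again, and it is then contained in $J$. This return does occur, because the arc meets the dense orbit.

So the return time to $J\cap K$ is bounded. It follows that $\bigcup_kT^k(J\cap K)$ is compact, and hence equal to $K$. Every point of $K$ therefore visits $J$, which proves minimality. In particular no gap is periodic.

The families $\{J_i\}$ and $\{TJ_i\}$ leave out the same number of gaps. So the action of $T$ on the non-exceptional gaps extends to a permutation of all the gaps. Every finite orbit of this permutation contains an exceptional gap, so some orbit is infinite. A tail of that orbit avoids the exceptional gaps. ∎

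After dropping finitely many $G_k$, we may assume that they are all short and that their closures miss $\mathcal C$. The following lemma replaces Denjoy's theorem. Choosing a shortest interval of the orbit is a classical device, compare [Y, MMS].

**Lemma 6.** *In the situation of Lemma 5(ii), $\ \sup_n\sum_{k<n}q(G_k)=\infty$.*

*Proof.* Let $a_0,b_0$ be the ends of $G_0$, and put $a_k=T^ka_0$, $b_k=T^kb_0$. Give $k$ the sign $+$ or $-$ according as $T^k$ preserves or reverses orientation on $G_0$. Split $\{a_0,\dots,a_{n-1}\}$ by sign into $A^+$ and $A^-$, and split $\{a_1,\dots,a_n\}$ into $B^+$ and $B^-$.

The $J_i$ are disjoint compact arcs, and so are the $TJ_i$. For finite $Z\subset K$ we therefore have

$$
\Pi(Z)\approx\prod_i\Pi(Z\cap J_i)\approx\prod_i\Pi(Z\cap TJ_i).
$$

The map $T$ sends the two sets $A^\pm\cap J_i$ onto the two sets $B^\pm\cap TJ_i$, in some order. Applying (4) to each of them gives

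$$
|DT^n(a_0)|\gtrsim\frac{\Pi(B^+)\Pi(B^-)}{\Pi(A^+)\Pi(A^-)}.\tag{7}
$$

Adding a point $z\in K$ to $Z$ multiplies $\Pi$ by a factor $\approx\operatorname{dist}(z,Z)$, read as $1$ if $Z$ is empty. So the right side of (7) is $\approx d_n'/d_n$. Here $d_n$ is the distance from $a_0$, and $d'_n$ the distance from $a_n$, to those $a_k$ with $0<k<n$ which have the same sign as that point.

Take one of the infinitely many $n$ for which $|G_n|=\min_{k\le n}|G_k|$. Two points of the same sign are both left ends or both right ends of their gaps, so one of these gaps lies between them. Thus $d'_n\gtrsim|G_n|$, and $|DT^n(a_0)|\gtrsim|G_n|/d_n$. The same argument gives $|DT^n(b_0)|\gtrsim|G_n|$. Consequently

$$
\sum_{k<n}q(G_k)=\tfrac12\log|DT^n(a_0)DT^n(b_0)|-\log\frac{|G_n|}{|G_0|}\ge-\tfrac12\log d_n-C.
$$

It remains to see that $d_n\to0$. By minimality some $a_k$ with $k>0$ is close to $a_0$. If $k$ has sign $-$, take $a_l$ so close to $a_0$ that $a_{k+l}$ is also close to $a_0$ and $T^k$ reverses orientation at $a_l$. Then $l$ or $k+l$ has sign $+$. ∎

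*Proof of Theorem 1(a).* Suppose that there are cycles $P_n$ with bounded multipliers and periods tending to infinity. Pass to a subsequence with a Hausdorff limit $K$. Since $TP_n=P_n$, the number $\mathcal D(P_n)$ is the logarithm of the multiplier. By Proposition 4, $T$ is injective on a neighbourhood of $K$. This neighbourhood contains $P_n$ for large $n$, contradicting Lemma 5(i). ∎

We will use the following standard fact. Let $\Theta$ preserve a probability, and let $h$ be measurable and finite. If $h-h\circ\Theta$ is bounded below by an integrable function, then

$$
\int(h-h\circ\Theta)\le0.\tag{8}
$$

To see this, truncate $h$ at $\pm M$. The integral is then zero and the negative part of the integrand does not increase, so Fatou's lemma applies as $M\to\infty$.

*Proof of Theorem 1(b).* Suppose that $\chi=\int\log|DT|\,d\mu\le0$, so that $\log|DT|$ is integrable. Let $x_1,x_2,\dots$ be independent with law $\mu$, and put $P_n=\{x_1,\dots,x_n\}$. Almost surely these sets are admissible and converge to $K=\operatorname{supp}\mu$.

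By (4), we may apply (8) to $\Theta=T\times\dots\times T$ and $h=\log\Pi$. We obtain

$$
\mathbb E\,\mathcal D(P_n)\le n\chi\le0 .
$$

By (4) and Fatou's lemma, almost surely $\mathcal D(P_n)$ is bounded along a subsequence. Fix such a sample and such a subsequence. Then Proposition 4 and Lemmas 5 and 6 apply to $K$.

Each gap $G_k$ is a limit of edges of $P_n$, and the sums $\sum_eq(e)^+$ are bounded. Hence $\sum_kq(G_k)^+<\infty$, which contradicts Lemma 6. ∎

**Remark 1.** Cusps cannot be replaced by corners. Start from $1-|x|$, for which $0$ has period $2$. Suppose that at some stage $0$ has period $r$ and the slopes are $\pm1$ near its orbit. Add $\epsilon b$, where $b$ is a smooth bump equal to $1$ near $0$, with very small support, and $\epsilon>0$ is much smaller still.

Near $0$ the $r$-th iterate becomes $\pm(\epsilon-|x|)$. So $0$ now has period $2r$, and $\pm\epsilon/2$ is neutral of period $r$. Repeat the construction with bumps that avoid the neutral cycles already created. The limit has $C^\infty$ branches, slopes close to $\pm1$, and neutral cycles of unbounded periods.

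## 4. Expansion of the first return map

We now prove Theorem 1(c). Part (b) is not enough by itself, because orbits which linger near $N$ lead to infinite invariant measures.

*Passing to an iterate.* Iterates of $T$ again satisfy (1). The only point to check is that $\log(|Tx-Tc|/|x-c|^{\kappa})$ has bounded variation near any $c$, where $\kappa=\kappa_c$ on $\mathcal C$ and $\kappa=1$ elsewhere. On either side of $c$ this ratio equals $\int_0^1s^{\kappa-1}f(s|x-c|)\,ds$, with $\log f$ of bounded variation, which gives the claim.

Also, (c) for $T^r$ implies (c) for $T$: use a neighbourhood $U'$ of $N$ with $T^kU'\subset U$ for $0\le k<r$. By (a), we may therefore assume that $N$ consists of fixed points at which $DT>0$. We are also free to shrink $U$.

*The inducing set.* Take a neighbourhood of $N$ inside $U$ made of finitely many disjoint arcs, close to $N$, on which $0<DT<\infty$. Let $[p^-,p^+]$ be the convex hull of $N$ in one of them. Between two repelling fixed points of such an arc there is a non-repelling one. So fixed points do not accumulate on $[p^-,p^+]$ from outside.

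Enlarge each hull slightly to a relatively open arc, adding no fixed point. From now on $U$ is the union of these arcs, and $Y=X\setminus U$. There are only countably many repelling periodic points, so we can arrange that $\partial U$ contains no periodic point.

Each added side $(p,u)$, with $p=p^\pm$ and $u\in\partial U$, is either mapped into itself or repelled from $p$. In the second case let $u=u_0,u_1,\dots$ be the successive preimages of $u$ tending to $p$, and put $E_k=[u_k,u_{k-1})$. Then $T^kE_k=[u,Tu)\subset Y$. The $E_k$ are disjoint, so by (1)

$$
\operatorname{Var}_{E_k}\log DT^k\le C,\qquad DT^k\approx|E_k|^{-1}\ \text{ on }E_k.\tag{9}
$$

Points of $U$ which lie in no arc $E_k$ never leave $U$.

Let $\hat T=T^\tau$ be the first return map to $Y$, and let $\varphi=\log|D\hat T|$. By (9), $\varphi$ is bounded below and tends uniformly to infinity with $\tau$. Also by (9), the derivative up to the first entrance to $Y$ is bounded below. So (c) follows from the next proposition.

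**Proposition 7.** *There is $r$ such that $|D\hat T^r|\ge2$ wherever $\hat T^r$ is defined.*

*Proof. Step 1: an invariant measure.* If not, then for every $r$ there is a $\hat T$-orbit segment of length $r$ along which the sum of $\varphi$ is less than $\log2$. Consider the empirical distributions of $(y,\tau(y))$ along these segments. They are tight on $Y\times\mathbb N$, because $\varphi\to\infty$ with $\tau$.

Under a limit distribution of the pair $(y,t)$, the following hold:

- $y$ and $T^ty$ have the same law $\nu$;
- the mean of $\log|DT^t(y)|$ is at most $0$;
- $T^ky\in\overline U$ for $0<k<t$.

The transitions $y\mapsto T^ty$ define a stationary Markov chain. If they passed through a point of $\partial U$ with positive probability, Poincaré recurrence would make that point periodic. Hence $t=\tau(y)$ almost surely.

So $\nu$ is $\hat T$-invariant and $\int\varphi\,d\nu\le0$. We pass to an ergodic component with the same property. It has no atoms, since the cycles meeting $Y$ are repelling. If $N$ is empty, this already contradicts (b). We may thus assume that $T$ has a fixed point.

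*Step 2: sampling excursions.* For a continuous interval map, and for a continuous circle map having a periodic point, every recurrent point is a limit of periodic points [CH, CM]. We can therefore choose a closed arc $J\subset Y\setminus T\mathcal C$ with $\nu(J)>0$, whose ends belong to a finite union $B$ of cycles missing $\mathcal C$.

Let $\tilde T=T^{\tilde\tau}$ be the first return map to $J$, and let $\tilde\nu$ be the normalized restriction of $\nu$ to $J$. Kac's formula gives $\int\log|D\tilde T|\,d\tilde\nu\le0$. For independent points $y_i$ with law $\tilde\nu$, put

$$
P_n=B\cup\{T^ky_i:\ 1\le i\le n,\ 0\le k<\tilde\tau(y_i)\}.
$$

Almost surely these sets are admissible and converge to $K\cup B$, where $K$ is the closure of the $T$-orbit of a $\nu$-typical point.

The set $TP_n$ is obtained from $P_n$ by replacing each $y_i$ with $\tilde Ty_i$. Both sets contain the ends of $J$, and they agree outside $J$. Let $h(y_1,\dots,y_n)$ be the sum of the logarithms of the lengths of the pieces into which $B$ and the $y_i$ cut $J$. On the interval we get

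$$
\mathcal D(P_n)=\sum_{p\in B}\log|DT(p)|+\sum_i\log|D\tilde T(y_i)|+h(y_1,\dots,y_n)-h(\tilde Ty_1,\dots,\tilde Ty_n).
$$

On the circle there is a further term $\log(L'/L)$, where $L$ and $L'$ are the lengths of the omitted arcs of $P_n$ and $TP_n$. This term is bounded above. If the omitted arc of $TP_n$ lies outside $J$, then $L'\le L$. If it lies in $J$, an inverse branch of $T$ over $J$ sends its interior to an arc of comparable length which misses $P_n$.

*Step 3: conclusion.* By (4) and (8), $\mathbb E\,\mathcal D(P_n)$ is bounded. Fatou's lemma and Proposition 4 show that $T$ is injective near $K$, so $K$ is minimal by Lemma 5. Since $K$ meets the interior of $Y$, the return time $\tau$ is bounded on $K\cap Y$.

Spreading $\nu$ along the excursions and normalizing, we obtain a non-atomic ergodic $T$-invariant probability with exponent at most $0$. This contradicts (b). ∎

## 5. Invariant measures, decay of correlations and limit theorems

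We use Rychlik's theorem [R] (see also [HK]) in the following form. Let $F$ be a self-map of a finite union of intervals, monotone and $C^1$ on each of countably many disjoint open intervals of full total measure. Suppose that $1/|DF|$, extended by zero, has bounded variation, and that an iterate of $F$ is uniformly expanding.

Then $F$ has finitely many ergodic absolutely continuous invariant probabilities. Almost every orbit enters the set where one of their densities is positive. Each of these measures is, up to a finite period, exponentially mixing for observables of bounded variation, and these observables satisfy the Central Limit Theorem.

**Proposition 8.** *Every map in our class has finitely many (possibly no) conservative ergodic $\sigma$-finite invariant measures $\mu_i\ll m$ with the following properties. They are finite outside every neighbourhood of $N$. Lebesgue almost every orbit either converges to a cycle in $N$ or enters the set where the density of some $\mu_i$ is positive.*

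*If there is no neutral cycle, then $N$ is finite and the $\mu_i$ can be normalized to probabilities. The basins of the sinks and of the $\mu_i$ then cover $X$ up to a null set. For observables of bounded variation, each $\mu_i$ is exponentially mixing up to a finite period and satisfies the Central Limit Theorem, possibly with zero variance.*

*Proof.* It suffices to treat the iterate used in Section 4, since its invariant measures give those of $T$ by summing finitely many images.

The points of $Y$ which never return form finitely many arcs and points. Extend $\hat T$ by mapping these arcs with slope $2$ into an auxiliary interval, on which we put the doubling map. By Proposition 7, an iterate of the extended map is uniformly expanding.

The function $1/|DT|$ has bounded variation. There are finitely many branches with $\tau=1$. For each arc $E_k$, the set $Y\cap T^{-1}E_k$ splits into a bounded number of branches. On each of them, (9) shows that the supremum and the variation of $1/|D\hat T|$ are $\lesssim|E_k|$. Since $\sum|E_k|<\infty$, Rychlik's theorem applies.

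The invariant probabilities carried by $Y$, spread along the excursions, give the $\mu_i$. An orbit which eventually stays in $U$ is monotone there and converges to a fixed point. Apart from countably many orbits, this fixed point is in $N$.

If there is no neutral cycle, then $N$ is compact and discrete, hence finite. There are no repelled sides, so $\tau\equiv1$, and Rychlik's conclusions hold for our iterate itself. ∎

**Remark 2.** By Proposition 8, almost every point converges to a cycle or is eventually recurrent. So there are no wandering intervals.

There is no infinite renormalization either. In a nested sequence of cycles of disjoint closed intervals with periods $r\to\infty$, some cycle misses $N$, by (a). On all later cycles $|DT^r|\ge C\lambda^r$, by (c). But $T^r$ maps each interval of the cycle into itself with at most $2^{\#\mathcal C}$ monotone pieces, so $r$ is bounded.

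*Typical maps.* Suppose now that $T$ is $C^2$ outside $\mathcal C$, and that $TX\subset\operatorname{int}X$ if $X$ is an interval. Let $f_0,f_1,\dots$ be the monomials on the interval, or the real trigonometric basis on the circle. Put

$$
T_\omega=T+\sum_j\epsilon_j\omega_jf_j ,
$$

where the $\omega_j$ are independent and uniform in $[-1,1]$. We take the $\epsilon_j>0$ so small that the perturbation is smooth and $C^1$-small. Since $1/DT$ has bounded variation, $T_\omega$ belongs to our class.

**Proposition 9.** *For almost every $\omega$ the map $T_\omega$ has no neutral cycle, so the second part of Proposition 8 applies to it. The absence of neutral cycles persists under smooth $C^1$-small perturbations.*

*Proof.* Fix $n$, and freeze all the coefficients except $\omega_0,\dots,\omega_{2n}$. Consider the function

$$
(x,\omega)\mapsto\big(T^n_\omega x-x,\ DT_\omega^n(x)\big)
$$

near a neutral point of least period $n$. It is $C^1$, because the cycle misses $\mathcal C$. It is a submersion, because combinations of $f_0,\dots,f_{2n}$ take arbitrary values and derivatives on the cycle. So the neutral points of period $n$ lie in countably many $C^1$ manifolds of dimension $2n$. Their projections to $\mathbb R^{2n+1}$ are null sets, and Fubini's theorem gives the first claim.

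For the second, take an open neighbourhood $U$ of the sinks with $T\overline U\subset U$, on whose closure an iterate contracts. By (c), there is $n$ such that $|DT^n|>2$ on the compact set $\{T^nx\notin U\}$. These conditions persist, and they exclude neutral cycles. ∎

## 6. Generalizations

*Symmetric Lorenz maps.* Let $L:[-1,1]\setminus\{0\}\to[-1,1]$ be odd and $C^1$, and satisfy (1) with $\mathcal C=\{0\}$. We now allow a jump at $0$. The map $S(x)=L(|x|)$ extends continuously, has a cusp at $0$, and belongs to our class. Moreover $L^nx=\pm S^nx$ and $|DL^n|=|DS^n|$. So Theorem 1 holds for $L$. Our argument does not cover discontinuous Lorenz maps without this symmetry.

*Symmetric Lorenz flows.* For $C^2$ three-dimensional flows without equilibria, a dominated splitting and hyperbolic saddle periodic orbits imply hyperbolicity, up to irrational tori [AR], following [PS]. With equilibria, Crovisier and Yang [CY] obtain singular hyperbolicity for $C^1$-generic flows far from homoclinic tangencies. We prove a criterion which applies to each individual flow of the symmetric geometric Lorenz model. Theorem 1 does not apply directly, because the stable foliation is only $C^{1+\epsilon}$ and the quotient map need not satisfy (1).

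Let $\pi$ be an odd $C^{1+\epsilon}$ function on $\mathbb R\times[-1,1]$, with $\inf\partial_x\pi>0$ and $\pi(0,y)=0$. Its level curves are the *leaves*, and the cross-section is $R=\{|\pi|\le1\}$. The return map $F:R\setminus\{x=0\}\to R$ is odd, and the closure of its image lies in $\operatorname{int}R$. We assume the following.

1. For $x>0$, $F(x,y)=\Phi(x^\kappa,yx^\beta)$, where $0<\kappa<1$ and $\beta>\kappa$. Here $\Phi$ is a $C^2$ diffeomorphism on a neighbourhood of the closure of the set of its arguments.
2. There is a map $L$ with $\pi\circ F=L\circ\pi$, and the iterates of $F$ contract the leaves at a uniform exponential rate.
3. $DF$ maps the cone $|dy|\le\alpha|dx|$ into a cone $|dy|\le\alpha'|dx|$ with $\alpha'<\alpha$. The leaves are transverse to the first cone.

This is the model of [ABS, GW] with a linearized saddle, but **without its expansion axiom**. Put $S(\xi)=L(|\xi|)$. Then $S$ has a cusp at $0$, is $C^1$ elsewhere, and satisfies $|DS(\xi)|\approx|\xi|^{\kappa-1}$.

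**Theorem 10.** *The map $S$ satisfies (a) and (b) of Theorem 1. For each neighbourhood $U$ of its non-repelling periodic points, there are $C>0$ and $\lambda>1$ with $|DS^n|\ge C\lambda^n$ along all orbit segments outside $U$. In particular, if $F$ has no non-hyperbolic periodic orbit, then it has finitely many sinks and is uniformly hyperbolic outside their basins.*

Let $\Omega$ be the set of pairs $z=(p,s)$, where $p\in R$ and $s\in[-\alpha,\alpha]$ is a slope. The *fibre* over $\xi$ is the set where $\pi(p)=\xi$. The map $p\mapsto F(\operatorname{sgn}(x)p)$ and its derivative induce a map $\hat S$ of $\Omega$ over $S$. By symmetry, it is enough to compute for $x>0$.

The derivative of $(x,y)\mapsto(x^\kappa,yx^\beta)$ sends $(1,s)$ to $\kappa x^{\kappa-1}(1,t)$, where

$$
t=(\beta yx^{\beta-\kappa}+sx^{1+\beta-\kappa})/\kappa .
$$

Let $A$ be the first component of $D\Phi(1,t)$. By assumption 3, $|A|\approx1$. With $h(p,s)=\log d\pi_p(1,s)$, we have

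$$
\log|DS|\circ\pi=\log\kappa+(\kappa-1)\log x+\log|A|+h\circ\hat S-h.\tag{10}
$$

**Lemma 11.** *The iterates of $\hat S$ contract the fibres exponentially, and $h$ is uniformly Lipschitz on the fibres.*

*Proof.* We have $|\partial_x(\pi\circ F)|\approx x^{\kappa-1}$ and $|\partial_y(\pi\circ F)|\lesssim x^\beta$. Along a leaf, therefore, $|dx/dy|\lesssim x^{1+\beta-\kappa}$. It follows that $\log x$, $\log|A|$ and the image slope are uniformly Lipschitz functions of $(y,s)$ on each fibre.

For fixed $p$, the action on slopes is projective and maps $[-\alpha,\alpha]$ into $[-\alpha',\alpha']$. So it uniformly contracts the Hilbert metric of $(-\alpha,\alpha)$. Together with assumption 2, this proves the first claim.

Now sum (10) along the orbits of two points in one fibre, and subtract. The left sides cancel, and the other differences form a geometrically convergent series. Since $h$ is uniformly continuous, we get the Lipschitz bound. By continuity it extends to the countably many fibres over preimages of $0$. ∎

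For $z=(p,s)$ in the image of $\hat S$, let $\psi_z$ be the restriction of $\pi$ to the line through $p$ with slope $s$, parametrized by $x$. For a short arc $e$ with one end at $\pi(p)$, put $w(z,e)=q_{\psi_z}(\psi_z^{-1}e)$. For longer arcs put $w=0$. Then

$$
|w(z,e)|\lesssim|e|^\epsilon.\tag{11}
$$

**Lemma 12.** *The quantity $\tilde q(e)=q(e)+w(z,e)-w(\hat Sz,e^*)$ satisfies the inequality of Lemma 2. Moreover $|\tilde q(e)|\lesssim|e|$ for short arcs outside a fixed neighbourhood of $0$.*

*Proof.* For long arcs and for arcs containing $0$, the proof of Lemma 2 used only the size of the derivative. Since $w$ is bounded, it applies again.

Let $e\subset(0,1]$ be short. Put $\theta=\min(\kappa,\beta-\kappa)$ and $\Delta=\int_e\xi^{\theta-1}d\xi$. On $\psi_z^{-1}e$ write

$$
S\circ\psi_z(x)=\psi_{\hat Sz}\circ H(x^\kappa).
$$

Let $z'$ run over the corresponding segment of the line of $z$, carrying the slope $s$. Then

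$$
\log|DH|=\log|A(z')|+h(\hat Sz')-h(z''),
$$

where $z''$ is the point of the line of $\hat Sz$, with the slope of that line, lying in the fibre of $\hat Sz'$.

Along the segment, $x^\kappa$, $yx^\beta$ and $t$ vary by $O(\Delta)$. So $\log|A|$ varies by $O(\Delta)$, and both $\hat Sz'$ and $z''$ are within $O(\Delta)$ of $\hat Sz$. By Lemma 11, $\log|DH|$ oscillates by $O(\Delta)$.

By additivity, $\tilde q(e)$ therefore differs by $O(\Delta)$ from the distortion of $x^\kappa$ on $\psi_z^{-1}e$. That distortion is $\approx\log(1+\rho(e)^2)$ by (2), since $\psi_z$ is bi-Lipschitz and $|\pi|\approx|x|$. ∎

*Proof of Theorem 10.* Let $P$ be admissible for $S$, and choose for each of its points a lift in the image of $\hat S$. Lift $SP$ by applying $\hat S$. For an arc with both ends lifted, let $w(e)$ and $\tilde q(e)$ denote the averages of the values given by the two ends. Put

$$
\Lambda(P)=\sum_ew(e),\qquad\tilde{\mathcal D}(P)=\mathcal D(P)+\Lambda(P)-\Lambda(SP).
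$$

By (3),

$$
\tilde{\mathcal D}(P)=\tfrac12\log|DS(p_-)DS(p_+)|+\sum_e\tilde q(e)+\Gamma(P)+\sum_e\big(w(e^*)-w(\sigma(e))\big).\tag{12}
$$

We claim that the last sum is at most $\frac12\Gamma(P)+C$ in absolute value. Only edges with $\sigma(e)\ne e^*$ contribute. If such an edge lies on one side of $0$, then $e^*$ contains the image of a point of $P$ from the other side.

Fix a side and a number $r>0$. The contributing arcs $e^*$ from that side with $r/2<|e^*|\le r$ have disjoint interiors. Arrange them in consecutive groups of eight, and let $W$ be the convex hull of a group, so that $|W|>4r$.

The images of the edges from our side cover $W$. The first and the last arc of the group both contain images of points from the other side. The edges between those two points have images in $W$, of total length at least $|W|-2r$. So $W$ is doubly covered.

By (6), the number of contributing arcs of this size is $\lesssim1+\Gamma(P)$. We use (11) and sum over dyadic $r\le r_0$. The number of arcs $e^*$ longer than $r_0$ is bounded in terms of $r_0$. The total is thus at most $Cr_0^\epsilon\,\Gamma(P)+C(r_0)$, and a small $r_0$ proves the claim.

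By (12) and Lemma 12, $\tilde{\mathcal D}\ge-C$, and an upper bound on $\tilde{\mathcal D}$ bounds the quantities (5). Proposition 4 and Lemma 5 hold for $S$, since their proofs used (1) only through the size of the derivative.

Lemma 6 also holds. Lift the points $a_k$, and likewise the $b_k$, to an orbit of $\hat S$, and use $\tilde{\mathcal D}\ge-C$ in place of (4). This changes the logarithm of the right side of (7) by

$$
\Lambda(B^+)+\Lambda(B^-)-\Lambda(A^+)-\Lambda(A^-)+O(1).
$$

The change is bounded, because these sets differ only by removing $a_0$ and adding $a_n$.

Since the fibres are contracted, cycles missing $0$ lift to cycles of $\hat S$, and non-atomic invariant probabilities lift to invariant probabilities. On a lifted cycle $\tilde{\mathcal D}=\mathcal D$, so (a) follows as before.

For (b), suppose that the exponent is at most $0$. Sample the lifted measure and apply (8) to $\log\Pi+\Lambda$. As before, $S$ is injective near the support $K$, so $0\notin K$. Along the gaps $G_k$ the terms $w$ telescope, and Lemma 12 gives

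$$
\Big|\sum_{k<n}q(G_k)\Big|\le C+C\sum_k|G_k|<\infty .
$$

This contradicts Lemma 6.

Finally, suppose that arbitrarily long orbit segments outside $U$ had derivative less than $2$. A limit of their empirical measures would be carried by the complement of $\operatorname{int}U$, and would have an ergodic component of exponent at most $0$. By (b), that component would be a non-repelling cycle, which is impossible. This proves the uniform expansion.

If there is no neutral cycle, (a) leaves finitely many sinks, and we take $U$ inside their basins. Outside the basins $F$ contracts the leaves and, by assumption 3, uniformly expands the vectors of the cone. ∎

## References

[ABS] V. Afraimovich, V. Bykov, L. Shilnikov, On attracting structurally unstable limit sets of Lorenz attractor type, *Trudy Moskov. Mat. Obshch.* 44 (1982).

[ALV] V. Araújo, S. Luzzatto, M. Viana, Invariant measures for interval maps with critical points and singularities, *Adv. Math.* 221 (2009).

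[AR] A. Arroyo, F. Rodriguez Hertz, Homoclinic bifurcations and uniform hyperbolicity for three-dimensional flows, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 20 (2003).

[CH] E. Coven, G. Hedlund, $\bar P=\bar R$ for maps of the interval, *Proc. Amer. Math. Soc.* 79 (1980).

[CHMV] G. Cristadoro, N. Haydn, P. Marie, S. Vaienti, Statistical properties of intermittent maps with unbounded derivative, arXiv:0812.0555.

[CM] E. Coven, I. Mulvey, Transitivity and the centre for maps of the circle, *Ergodic Theory Dynam. Systems* 6 (1986).

[CY] S. Crovisier, D. Yang, Homoclinic tangencies and singular hyperbolicity for three-dimensional vector fields, arXiv:1702.05994.

[D] N. Dobbs, On cusps and flat tops, arXiv:0801.3815.

[DHL] K. Díaz-Ordaz, M. Holland, S. Luzzatto, Statistical properties of one-dimensional maps with critical points and singularities, *Stoch. Dyn.* 6 (2006).

[GH] S. Grossmann, H. Horner, Long time tail correlations in discrete chaotic dynamics, *Z. Phys. B* 60 (1985).

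[GW] J. Guckenheimer, R. Williams, Structural stability of Lorenz attractors, *Publ. Math. IHÉS* 50 (1979).

[H] A. J. Homburg, Piecewise smooth interval maps with nonvanishing derivative, arXiv:math/9605229.

[HK] F. Hofbauer, G. Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, *Math. Z.* 180 (1982).

[M] R. Mañé, Hyperbolicity, sinks and measure in one-dimensional dynamics, *Comm. Math. Phys.* 100 (1985).

[MMS] M. Martens, W. de Melo, S. van Strien, Julia–Fatou–Sullivan theory for real one-dimensional dynamics, *Acta Math.* 168 (1992).

[MT] M. Martens, C. Tresser, Forcing of periodic orbits for interval maps and renormalization of piecewise affine maps, arXiv:math/9410223.

[Pa] J. Palis, A global view of dynamics and a conjecture on the denseness of finitude of attractors, *Astérisque* 261 (2000).

[Pi] A. Pikovsky, Statistical properties of dynamically generated anomalous diffusion, *Phys. Rev. A* 43 (1991).

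[PS] E. Pujals, M. Sambarino, Homoclinic tangencies and hyperbolicity for surface diffeomorphisms, *Ann. of Math.* 151 (2000).

[R] M. Rychlik, Bounded variation and invariant measures, *Studia Math.* 76 (1983).

[Y] J.-C. Yoccoz, Il n'y a pas de contre-exemple de Denjoy analytique, *C. R. Acad. Sci. Paris* 298 (1984).
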